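\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\title{Finite-time blow-up of strong solutions to the anelastic equations of stratified viscous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional anelastic Navier--Stokes equations, with constant viscosity and no external force, can form a singularity in finite time. The background density is the polytropic equilibrium in the field of a point mass, with any adiabatic exponent $1<\gamma\le 3/2$. It fills a ball, has a physical vacuum on the boundary, and is unbounded at the center. The initial velocity is smooth, is supported away from the center and the boundary, and can be arbitrarily small in $L^\infty$, in $H^1$ and in energy. The solution is unique and regular for a positive time, after which its gradient blows up at the center. When the point mass is smoothed, the same data give global strong solutions whose H\"older norms grow like a power of the inverse smoothing length.
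\end{abstract}
{\par\noindent{\bf Keywords:} anelastic approximation; finite-time blow-up; physical vacuum; stratified flows}

\section{Introduction}

The anelastic Navier--Stokes equations,
\begin{equation}\label{eq:ans}
\begin{cases}
\rho(\dt u+u\cdot\nabla u)+\rho\nabla p=\Delta u & \text{in } \Omega,\\
\dv(\rho u)=0 & \text{in } \Omega,
\end{cases}
\end{equation}
describe slow motions of a viscous gas about a state of hydrostatic rest. The density $\rho$ of that state is prescribed, and one solves for the velocity $u$ and the pressure $p$. The approximation goes back to \cite{OP}. It was derived from the compressible Navier--Stokes equations in \cite{Ma,FMNS}; see \cite{DF,FZ,OW} for later versions of this limit.

Liu and Titi \cite{LT} developed a theory of strong solutions to \eqref{eq:ans} in a horizontally periodic layer, for bounded densities that may reach a physical vacuum. Their solutions are global in two dimensions. In three dimensions they are global if
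\begin{equation}\label{LTnorm}
\norm{\rho^{1/2}u}{L^2}^2+\norm{\nabla u}{L^2}^2+\norm{\rho^{1/2}\dt u}{L^2}^2
\end{equation}
is small at $t=0$. This leaves open whether three-dimensional strong solutions can break down. For constant density, that is the regularity problem for the Navier--Stokes equations, where blow-up has recently been obtained in the presence of a smooth force \cite{OA,LR}. We know of no earlier example of blow-up for the unforced system \eqref{eq:ans}, with any hydrostatic density.

In this work we give such an example. Let $\Omega=B_1$ be the unit ball of $\mathbb R^3$ and $R=|x|$. A gas with pressure law $P(\rho)=\rho^\gamma$ at rest around a point mass satisfies $\nabla P(\rho)=\rho\nabla(G/R)$. After normalization, its density is the \emph{Roche profile}
\begin{equation}\label{roche}
\rho_*=\Bigl(\frac1R-1\Bigr)^{\alpha},\qquad \alpha=\frac1{\gamma-1}.
\end{equation}
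This profile has a physical vacuum at $R=1$, is unbounded at $R=0$, and has finite mass when $\gamma>4/3$. Profiles of this form, restricted to a shell, are the reference states of the standard anelastic benchmarks \cite{Jones}. Throughout the paper we assume
$$\alpha\ge2,\quad\text{that is,}\quad 1<\gamma\le 3/2.$$
This includes a diatomic gas, $\gamma=7/5$. We also consider the equilibria of a smoothed point mass,
\begin{equation}\label{soft}
\rho_\ep=\Bigl(\frac1{R_\ep}-1\Bigr)^\alpha,\qquad R_\ep=\ep\,\sigma(R/\ep),\qquad 0<\ep\le 1/16.
\end{equation}
Here $\sigma$ is a fixed smooth function with $0\le\sigma'\le1$, $\sigma=1$ on $[0,1/2]$, and $\sigma(s)=s$ for $s\ge2$. Thus $\rho_\ep$ is bounded and smooth in $\Omega$, $\rho_\ep\le\rho_*$, and $\rho_\ep=\rho_*$ for $R\ge2\ep$. We impose
\begin{equation}\label{bc}
u\cdot n=0,\quad (\partial_nu)_{\rm tan}=0\quad\text{on }\partial\Omega,\qquad u|_{t=0}=u_{in}.
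\end{equation}
On a flat wall these are the boundary conditions of \cite{LT}.

Call a vector field \emph{symmetric} if $u(Ox)=Ou(x)$ for every orthogonal matrix $O$ that maps the vertical axis to itself. Such a field is axisymmetric, has no swirl, and is mirror symmetric about the equatorial plane. Call $u_{in}$ \emph{admissible} if it is symmetric, belongs to $C_c^\infty(B_{1/4}\setminus\{0\})$, and satisfies $\dv(\rho_*u_{in})=0$. Leray--Hopf and strong solutions are defined in section \ref{sec:pre}.

The first theorem gives local well-posedness and identifies how regularity can be lost.

\begin{thm}\label{thm:local}
Let $\rho=\rho_*$ and let $u_{in}$ be admissible. There is a global symmetric Leray--Hopf solution $u$ to \eqref{eq:ans}, \eqref{bc}, all of whose spatial derivatives are bounded on compact subsets of $(\Omega\setminus\{0\})\times[0,\infty)$. There is also a time $T^*\in(0,\infty]$ with the following properties.
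\begin{enumerate}
\item For every $T<T^*$, $u$ is a strong solution on $[0,T]$, and
\begin{gather*}
\nabla u\in L^\infty(B_{1/2}\times(0,T)),\qquad u\in L^\infty(0,T;H^1),\\
\rho_*^{1/2}\dt u\in L^\infty(0,T;L^2),\qquad \dt u\in L^2(0,T;H^1).
\end{gather*}
\item Every Leray--Hopf solution with datum $u_{in}$, symmetric or not, equals $u$ on $[0,T^*)$.
\item If $T^*<\infty$, then $\int_0^{T^*}\norm{\nabla u(t)}{L^\infty(B_s)}\,dt=\infty$ for every $s\in(0,1/2]$.
\end{enumerate}
\end{thm}

The main result is that $T^*$ can be finite. We write $[\,\cdot\,]_{C^\beta}$ for the H\"older seminorm.

\begin{thm}\label{thm:blowup}
Let $\rho=\rho_*$. For every $\mu\in(0,1)$ there is an admissible $u_{in}$ with
\begin{equation}\label{small}
\begin{aligned}
&\norm{u_{in}}{L^\infty}+\norm{\rho_*^{1/2}u_{in}}{L^2}+\norm{\nabla u_{in}}{L^2}\\
&\qquad+\norm{\rho_*^{-1/2}\Delta u_{in}-\rho_*^{1/2}u_{in}\cdot\nabla u_{in}}{L^2}\le\mu,
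\end{aligned}
\end{equation}
for which $0<T^*\le\mu$. Moreover, the solution of Theorem \ref{thm:local} satisfies
\begin{equation}\label{holder}
\int_0^{\mu}[u(t)]_{C^\beta(B_s)}^2\,dt=\infty\qquad\text{for all } \beta\in(0,1],\ s\in(0,1/2].
\end{equation}
\end{thm}

The last term in \eqref{small} bounds the initial value of $\norm{\rho^{1/2}\dt u}{L^2}$. So for the Roche profile, blow-up occurs even when \eqref{LTnorm} is arbitrarily small. The third theorem shows what becomes of the singularity when the density is bounded.

\begin{thm}\label{thm:soft}
Let $u_{in}$ be admissible and vanish on $B_{2\ep}$. Then \eqref{eq:ans}, \eqref{bc} with $\rho=\rho_\ep$ has a unique Leray--Hopf solution $u^\ep$. It is strong on every bounded time interval and smooth in $x\in\Omega$. For the data of Theorem \ref{thm:blowup} and each $\beta\in(0,1]$, there is $c>0$ such that, for all small $\ep$,
\begin{equation}\label{inflation}
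\int_0^\mu[u^\ep(t)]^2_{C^\beta(B_{4\ep})}\,dt\ge c\,\ep^{-2\beta}.
\end{equation}
\end{thm}

In particular, H\"older estimates for \eqref{eq:ans} cannot be uniform in the density contrast, even for one fixed smooth datum and bounded total mass.

\begin{remark}
The unboundedness of $\rho_*$ is essential, as Theorem \ref{thm:soft} shows. We do not decide whether blow-up occurs for a bounded density, or for \eqref{roche} with $\gamma>3/2$. Nor do we claim that the velocity itself becomes unbounded, or that the solution is unique after $T^*$.
\end{remark}

\begin{remark}
The singularity is a nonlinear effect. If $u\cdot\nabla u$ is dropped, the term $M$ in \eqref{Y1} below disappears, and the proof of Theorem \ref{thm:local} gives $T^*=\infty$. The boundary condition enters only through the energy space, so all three theorems also hold with $u=0$ on $\partial\Omega$.
\end{remark}

The data consist of two thin jets aimed at each other along the axis. In a fluid of constant density they would be stopped by the high pressure at the stagnation point. Here a jet narrows as it sinks, and when $R^2\rho$ decreases in $R$, the pressure at the center cannot stop it. We express this through an exact identity for a weighted circulation $J$ along the axis. The identity gives $J'\ge cJ^2$, up to a flux into the center, an error bounded by the energy, and a viscous error. A thin jet has large circulation and little energy, which disposes of the first error. The second is controlled by the dissipation of the potential vorticity. Hence the flux into the center cannot vanish, and this is incompatible with H\"older continuity.

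Several tools come from earlier work. The $L^2$ estimate for the potential vorticity is that of Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY}, here with weights and an additional nonlocal term. Approximating the density, estimating $\dt u$, and using Serrin's uniqueness argument \cite{Se2} all follow \cite{LT}. Identities for moments of the vorticity, with a signed term on the axis, were used by Choi and Jeong \cite{CJ}, Egamberganov and Yao \cite{EY}, and Cao, Fan and Qin \cite{CFQ} to prove infinite-time growth for swirl-free Euler flows. Our identity is of the same family. What is new is the sign supplied by the stratification and the resulting Riccati inequality for viscous flow.

Section \ref{sec:pre} collects notation, definitions and two standard lemmas. Section \ref{sec:bounded} constructs global solutions for $\rho_\ep$. Section \ref{sec:roche} passes to the Roche profile and proves Theorem \ref{thm:local}. Section \ref{sec:riccati} derives the Riccati inequality, and section \ref{sec:data} completes the proofs of Theorems \ref{thm:blowup} and \ref{thm:soft}.

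\section{Preliminaries}\label{sec:pre}

We write $x=(x_1,x_2,z)$, $r=(x_1^2+x_2^2)^{1/2}=R\sin\vt$, $z=R\cos\vt$, and $d=1-R$. The inner and outer regions are $\mathcal I=B_{1/2}$ and $\mathcal O=\Omega\setminus\mathcal I$. A prime on a radial function denotes $d/dR$. Constants in $\lesssim$ and $\simeq$ depend only on $\alpha$, unless stated otherwise. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

Let $\rho$ be $\rho_*$ or $\rho_\ep$. Put $(u,v)_\rho=\int\rho\,u\cdot v\,dx$, with norm $\norm{\cdot}{\rho}$, and
$$V=\{u\in H^1(\Omega):\ \norm{u}{\rho}<\infty,\ \dv(\rho u)=0\text{ in }\Omega\setminus\{0\},\ u\cdot n=0\text{ on }\partial\Omega\}.$$
Let $H$ be the closure of $V$ for $\norm{\cdot}{\rho}$, and let $\mathcal V$ consist of the elements of $V$ that vanish near the origin. An element of $V$ has zero flux through each sphere $\partial B_s$. By the Poincar\'e, Sobolev and Hardy inequalities, it satisfies
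$$\norm{u}{L^6}+\norm{u/R}{L^2}\lesssim\norm{\nabla u}{L^2}.$$
Set $b(u,v,\varphi)=\int\rho\,(\curl u\times v)\cdot\varphi\,dx$. This form is antisymmetric in $v,\varphi$. Since $\norm{\rho^{1/4}v}{L^3}^2\le\norm{v}{\rho}\norm{v}{L^6}$,
\begin{equation}\label{tri}
|b(u,v,\varphi)|\lesssim\norm{\nabla u}{L^2}\norm{v}{\rho}^{1/2}\norm{\nabla v}{L^2}^{1/2}\norm{\rho^{3/4}\varphi}{L^6}.
\end{equation}

\begin{definition}
A \emph{Leray--Hopf solution} is a field $u$, weakly continuous in time with values in $H$ and locally square integrable in time with values in $V$, such that for all $t$ and all $\varphi\in\mathcal V$,
\begin{gather*}
(u(t),\varphi)_\rho+\int_0^t\Bigl(\int\nabla u:\nabla\varphi\,dx+b(u,u,\varphi)\Bigr)ds=(u_{in},\varphi)_\rho,\\
\norm{u(t)}{\rho}^2+2\int_0^t\norm{\nabla u}{L^2}^2\,ds\le\norm{u_{in}}{\rho}^2.
\end{gather*}
It is a \emph{strong solution} on $[0,T]$ if also $\rho^{3/4}u\in L^4(0,T;L^6)$.
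\end{definition}

\begin{lm}[Weak--strong uniqueness]\label{lm:unique}
The space $\mathcal V$ is dense in $V$. A strong solution on $[0,T]$ coincides there with every Leray--Hopf solution having the same datum.
\end{lm}
\begin{proof}
Let $\mathcal G_\delta$ be Bogovskii's right inverse of the divergence on $\{\delta<R<2\delta\}$; it maps mean-zero $L^q$ functions boundedly into $W_0^{1,q}$ for $1<q<\infty$ (see \cite[Chapter III]{Ga}). For $\varphi\in V$ put
$$\varphi_\delta=\chi(R/\delta)\varphi-\rho^{-1}\mathcal G_\delta\bigl[\rho\varphi\cdot\nabla\chi(R/\delta)\bigr]\in\mathcal V.$$
The argument of $\mathcal G_\delta$ has mean zero because $\varphi$ has zero flux. By scaling and Hardy's inequality, $\varphi_\delta\to\varphi$ in $V$. Likewise $\rho^{3/4}\varphi_\delta\to\rho^{3/4}\varphi$ in $L^6$ whenever $\rho^{3/4}\varphi\in L^6$.

Let $\bar u$ be strong and $u$ be Leray--Hopf. By this approximation, \eqref{tri}, and mollification in time, the equation for each field may be tested with the other. Put $v=u-\bar u$. Antisymmetry gives $b(u,u,\bar u)+b(\bar u,\bar u,u)=b(v,v,\bar u)$. Adding the two energy inequalities, we obtain
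$$\tfrac12\norm{v(t)}{\rho}^2+\int_0^t\norm{\nabla v}{L^2}^2\le\int_0^tb(v,v,\bar u)\le\int_0^t\Bigl(\norm{\nabla v}{L^2}^2+C\norm{\rho^{3/4}\bar u}{L^6}^4\norm{v}{\rho}^2\Bigr).$$
Gr\"onwall's inequality gives $v=0$.
\end{proof}

The next lemma is Serrin's interior bootstrap \cite{Se1}.

\begin{lm}[Interior regularity]\label{lm:interior}
Let $U\in L^\infty(0,T;H^1(B_1))$ solve \eqref{eq:ans} weakly in $B_1\times(0,T)$ with a density $\varrho$. Suppose that $\varrho$, $1/\varrho$ and $U(0)$ are smooth on $\overline{B_1}$. Then each $\nabla^jU$ is bounded on $B_{1/2}\times(0,T)$. The bound depends only on $j$, $T$, the $L^\infty H^1$ norm of $U$, and finitely many derivatives of $\varrho^{\pm1}$ and $U(0)$.
\end{lm}
\begin{proof}
The vorticity $\varpi=\curl U$ satisfies
$$\dt\varpi-\dv(\varrho^{-1}\nabla\varpi)=-\curl(\varpi\times U)+\nabla\varrho^{-1}\times\Delta U-\nabla\varrho^{-1}\cdot\nabla\varpi.$$
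The right side has the form $\dv F+G$ with $|F|+|G|\le C(1+|U|)|\nabla U|$. We work on a decreasing sequence of balls, with all norms taken in $L^\infty$ in time. If $F,G\in L^s$, parabolic smoothing gives $\varpi\in L^q$ whenever $1/s-1/q<1/3$, and gives a H\"older bound if $s>3$. Since $\dv U=-U\cdot\nabla\log\varrho$, interior div--curl estimates transfer each bound from $\varpi$ to $\nabla U$. Start from $s=3/2$. We get $\nabla U\in L^q$ for all $q<3$, then for all $q<\infty$, and then $\nabla U$ is H\"older continuous. Schauder estimates give the higher derivatives.
\end{proof}

A symmetric field has the form $u=u_Re_R+u_\vt e_\vt$, and $\curl u=\omega\,e_\perp$ with $e_\perp=e_R\times e_\vt$. With $m=R^2\rho$, the vorticity and the anelastic constraint read
\begin{equation}\label{polar}
R\omega=\partial_R(Ru_\vt)-\partial_\vt u_R,\qquad
\frac Rm\,\partial_R(mu_R)+\frac1{\sin\vt}\,\partial_\vt(u_\vt\sin\vt)=0.
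\end{equation}
In cylindrical components, $u_\vt=u_r\cos\vt-u_z\sin\vt$ and $|u_r|/r\le|\nabla u|$. Hence
\begin{equation}\label{utheta}
|u_\vt|/r\le|\nabla u|+|u|/R.
\end{equation}
The \emph{potential vorticity} is $\xi=\omega/(\rho r)$. It is smooth wherever $u$ and $\log\rho$ are smooth.

\section{The bounded density case}\label{sec:bounded}

In this section $\rho=\rho_\ep$, and $u_{in}$ is admissible and vanishes on $B_{2\ep}$. Put $\ell=R_\ep d$ and $\kappa=\rho'/\rho$. Uniformly in $\ep$,
\begin{equation}\label{rho}
\begin{gathered}
|\kappa|\lesssim\ell^{-1},\qquad|\kappa'|\lesssim\ell^{-2},\qquad\kappa=0\ \text{ for }R\le\ep/2,\\
\rho\simeq R_\ep^{-\alpha}\ge R_\ep^{-2}\ \text{ for }R\le7/8,\qquad\rho\simeq d^\alpha\le d^2\ \text{ for }R\ge1/4.
\end{gathered}
\end{equation}
We use the notation
$$E=\norm{u_{in}}{\rho}^2,\quad Y_{in}=\int\rho\,\xi_{in}^2\,dx,\quad A(t)=\norm{\nabla u(t)}{L^2},\quad Z(t)=\norm{\dt u(t)}{\rho}^2.$$
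For a radial weight $g$ and a cut-off $\eta=\chi(d/h)$ with $0<h\le1/16$, let
$$Y=\int g^2\eta^8\rho\,\xi^2\,dx,\qquad D=\int g^2\eta^8|\nabla\xi|^2\,dx+\int_{\{r=0\}}g^2\eta^8\xi^2\,dz.$$
Fix a smooth positive radial $g_0$ with $g_0=1$ for $R\le1/2$ and $g_0=\rho_*d^2$ for $R\ge3/4$. Set
$$k=\frac{\alpha+5}4,\qquad g_1=R_\ep^{2-k-\alpha}g_0.$$
We write $Y_i,D_i$ for the quantities with $g=g_i$.

\begin{prop}\label{prop:bounded}
There is a global symmetric solution $u=u^\ep$, which is strong on bounded time intervals and smooth in $x\in\Omega$. With $C=C(\alpha)$ independent of $\ep$ and $h$, it satisfies
\begin{gather}
\norm{u(t)}{\rho}^2+2\int_0^tA^2\,ds=E,\qquad A^2\le(EZ)^{1/2},\label{energy}\\
Z'+\norm{\nabla\dt u}{L^2}^2\le C\norm{\rho^{3/4}u}{L^6}^4Z,\label{Z}\\
Y_0(t)+\int_0^tD_0\,ds\le Ce^{C(t+E)}(Y_{in}+E),\label{Y0}\\
\int_0^t\norm{\rho^{3/4}u}{L^6(\mathcal O)}^4\,ds\le CEe^{C(t+E)}(Y_{in}+E).\label{outer}
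\end{gather}
All spatial derivatives of $u$ are bounded on compact subsets of $(\Omega\setminus\{0\})\times[0,\infty)$, uniformly in $\ep$.
\end{prop}

The proof has four steps.

\medskip
{\par\noindent\bf Step 1:} local existence. Since $\rho$ is bounded, $V$ embeds compactly in $H$. Apply the Galerkin method in the symmetric elements of $V$, with $u_{in}$ as the first basis vector. It suffices to use symmetric test functions, since any test function can be averaged over the symmetry group.

Testing with $u$ gives $A^2=-(u,\dt u)_\rho$ and hence \eqref{energy}. Testing the time-differentiated equation with $\dt u$ leaves the single nonlinear term $b(\dt u,u,\dt u)$, so \eqref{tri} gives \eqref{Z}. The choice of the first basis vector gives
$$Z(0)\le\norm{\rho^{-1}\Delta u_{in}-\curl u_{in}\times u_{in}}{\rho}^2,$$
which does not depend on $\ep$.

Since $\norm{\rho^{3/4}u}{L^6}^4\le C_\ep EZ$, we obtain a solution on a short interval, with $\dt u\in L^\infty H\cap L^2V$ and $\dt^2u\in L^2V'$. This regularity justifies \eqref{energy} and \eqref{Z} for the solution itself. We may restart at any time $t_0$, with $u(t_0)$ as the first basis vector, for a time that depends only on $\ep$, $E$ and $Z(t_0)$. By \eqref{Z}, the solution therefore continues as long as $\int\norm{\rho^{3/4}u}{L^6}^4\,dt$ is finite. By Lemma \ref{lm:interior} it is smooth in $x\in\Omega$, which justifies the computations below.

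\medskip
{\par\noindent\bf Step 2:} the equation for the potential vorticity. We claim that
\begin{equation}\label{eq:xi}
\rho(\dt\xi+u\cdot\nabla\xi)=\Delta\xi+\frac2r\partial_r\xi+\dv(\kappa\xi e_R)-\kappa^2\xi+\frac{\kappa^2}\rho\dv\Bigl(\frac{u_\vt}re_R\Bigr).
\end{equation}
Divide the momentum equation by $\rho$, take the $e_\perp$ component of its curl, and divide by $r$. The inertial terms give the left side of \eqref{eq:xi}. For the viscous term, write $\Delta u=\nabla\dv u-\curl\curl u$. The part $-\curl\curl u$ contributes
$$\dv\Bigl(\frac{\nabla(\rho r^2\xi)}{\rho r^2}\Bigr)=\Delta\xi+\frac2r\partial_r\xi+\dv(\kappa\xi e_R).$$
Since $\dv u=-\kappa u_R$, the part $\nabla\dv u$ contributes $\kappa^2(\rho Rr)^{-1}\partial_\vt u_R$. By the first identity in \eqref{polar}, this equals the last two terms of \eqref{eq:xi}.

\medskip
{\par\noindent\bf Step 3:} the weighted estimate. We show that, for $g=g_0$ and for $g=g_1$,
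\begin{equation}\label{Ygen}
Y'+D\le C(1+A^2)Y+CA^2+C\mathcal N+C\int_{\mathcal I}\rho|u|\,g|g'|\,\xi^2\,dx,
\end{equation}
where
$$\mathcal N=\int_{\mathcal I\cap\{R\ge\ep/2\}}\frac{g^2}{\rho^2R_\ep^4}\Bigl(|\nabla u|^2+\frac{|u|^2}{R^2}\Bigr)dx.$$
Let $W=g^2\eta^8$. Multiply \eqref{eq:xi} by $W\xi$ and integrate. This gives
$$\tfrac12Y'+\int W|\nabla\xi|^2+2\pi\int_{\{r=0\}}W\xi^2\,dz+\int W\kappa^2\xi^2=I_1+I_2+I_3,$$
with
\begin{gather*}
I_1=\frac12\int\rho\,u_RW'\xi^2,\qquad I_3=-\int\partial_R\Bigl(\frac{W\kappa^2\xi}\rho\Bigr)\frac{u_\vt}r,\\
I_2=-\int\Bigl(W'\xi\,\partial_R\xi+\frac{W'}R\xi^2+\kappa\xi\,\partial_R(W\xi)\Bigr).
\end{gather*}
Note that $|W'|\lesssim g^2\eta^7/\ell$, that $W'=0$ for $R\le\ep/2$, and that $g\simeq\rho d^2$ for $R\ge1/4$.

We first need an interpolation inequality near the vacuum. Let $\zeta=\chi(4R)\rho d\eta^2$, so that $|\zeta'|\lesssim\rho$ and $\zeta^2/\rho\lesssim g\eta^4$. Integration by parts in $r$ and the relation $r\xi=\omega/\rho$ give
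$$\norm{\zeta\xi}{L^2}^2=-\int\zeta\xi\,r\partial_r(\zeta\xi)\,dx\lesssim\norm{\omega}{L^2}\bigl(D^{1/2}+\norm{\zeta\xi}{L^2}\bigr).$$
Therefore
\begin{equation}\label{interp}
\norm{\zeta\xi}{L^2}^2\lesssim A\,(D+A^2)^{1/2}.
\end{equation}

Put $P=\int g^2\eta^6\ell^{-2}\xi^2$. By \eqref{rho}, the part of $P$ over $\mathcal I$ is $\lesssim Y$. The part over $\mathcal O$ is $\lesssim\norm{\zeta\xi}{L^2}^2$. On $\mathcal O$ we also have $g^2\rho^{-2}\ell^{-4}\simeq1$. Using \eqref{rho} and \eqref{utheta}, we find
$$|I_2|+|I_3|\lesssim(D+P)^{1/2}(P+\mathcal N+A^2)^{1/2}.$$
By \eqref{interp} and Young's inequality, it follows that
$$|I_2|+|I_3|\le\tfrac14D+C(Y+A^2+\mathcal N).$$

The part of $I_1$ over $\mathcal I$ is bounded by the last term of \eqref{Ygen}. On $\mathcal O$ we have $\rho\lesssim d$, and so
$$\rho|W'|\xi^2\lesssim\rho^3d^3\eta^7\xi^2\lesssim|g\eta^4\xi|^{1/2}\;|\rho^{1/2}g\eta^4\xi|\;|\zeta\xi|^{1/2}.$$
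The Sobolev inequality and \eqref{interp} give $\norm{g\eta^4\xi}{L^6(\mathcal O)}^2\lesssim D+A^2$. Hence the part of $I_1$ over $\mathcal O$ is at most
\begin{align*}
C\norm{u}{L^6}\norm{g\eta^4\xi}{L^6(\mathcal O)}^{1/2}Y^{1/2}\norm{\zeta\xi}{L^2}^{1/2}
&\le CA^{5/4}Y^{1/2}(D+A^2)^{3/8}\\
&\le\tfrac14D+CA^2(1+Y^{4/5}).
\end{align*}
This proves \eqref{Ygen}.

\medskip
{\par\noindent\bf Step 4:} global bounds. Take $g=g_0$. The last term in \eqref{Ygen} vanishes. Also $\mathcal N\lesssim A^2$, by \eqref{rho} and Hardy's inequality. Gr\"onwall's inequality and \eqref{energy} then give \eqref{Y0}. Letting $h\to0$, we see that \eqref{Y0} also holds with $\eta=1$.

Let $\theta=\chi(4R)\rho^{1/2}d^2$. Then $\theta u\in H_0^1$, so its gradient is controlled by its curl and divergence. With $\eta=1$, this gives
$$\norm{\theta u}{L^6}^2\lesssim\norm{\theta\omega}{L^2}^2+\norm{u}{\rho}^2\lesssim Y_0+E.$$
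Since $\rho^{3/2}\lesssim\theta$ on $\mathcal O$,
$$\norm{\rho^{3/4}u}{L^6(\mathcal O)}^4\lesssim\norm{\theta u}{L^6}^2\norm{u}{L^6}^2\lesssim(Y_0+E)A^2.$$
This proves \eqref{outer}.

Finally, \eqref{energy}, \eqref{Y0} and interior div--curl estimates bound $u$ in $L^\infty_tH^1_{loc}(\Omega)$ on bounded time intervals. Away from the origin these bounds are uniform in $\ep$. Together with \eqref{outer}, they verify the continuation criterion of Step 1. Lemma \ref{lm:interior} gives the last assertion of the proposition. \qed

\medskip
Proposition \ref{prop:bounded} and Lemma \ref{lm:unique} prove the first part of Theorem \ref{thm:soft}.

\section{The Roche profile}\label{sec:roche}

To obtain a strong solution for $\rho_*$, we need estimates at the center that are uniform in $\ep$. They come from $Y_1$ and $D_1$, for which we now fix $h=1/16$. For $u=u^\ep$ and $\rho=\rho_\ep$, put
$$\mathcal M^2=\int_{\mathcal I}\rho R_\ep^{-2k}\bigl(|u|^2+R_\ep^2|\nabla u|^2\bigr)dx,\qquad M=\norm{u/R_\ep}{L^\infty(\mathcal I)}.$$

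\begin{lm}\label{lm:elliptic}
Uniformly in $\ep$ and $t$,
\begin{gather}
\norm{\rho^{3/4}u}{L^6(\mathcal I)}^2\lesssim\mathcal M^2\lesssim Y_1+E,\label{ell1}\\
\norm{R_\ep^{-5/4}u}{L^\infty(\mathcal I)}^2\lesssim D_1+Y_1+E.\label{ell2}
\end{gather}
\end{lm}
\begin{proof}
Introduce the stream function $\psi=\rho R^2\int_0^\vt u_R\sin\vt'\,d\vt'$. By \eqref{polar},
$$u_R=\frac{\partial_\vt\psi}{\rho R^2\sin\vt},\qquad u_\vt=-\frac{\partial_R\psi}{\rho R\sin\vt}.$$
Zero flux and mirror symmetry imply $\psi=0$ at $\vt=0,\pi/2,\pi$. Hence
\begin{equation}\label{poincare}
\Psi(R):=\int_0^\pi\frac{\psi^2}{\sin\vt}\,d\vt\le\frac16\int_0^\pi\frac{(\partial_\vt\psi)^2}{\sin\vt}\,d\vt.
\end{equation}
Indeed, $\sin^2\vt\cos\vt$ is a positive eigenfunction of the associated problem on $(0,\pi/2)$, with eigenvalue $6$.

Let $q=\max(R,2\ep)^{-2k}\,(1-\chi(8R-4))$, and put
$$\mathcal E=\frac1{2\pi}\int q\rho|u|^2dx=\iint\frac q{\rho\sin\vt}\Bigl((\partial_R\psi)^2+\frac{(\partial_\vt\psi)^2}{R^2}\Bigr)dR\,d\vt.$$
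Multiply the first identity in \eqref{polar} by $q\psi$ and integrate by parts. This gives
\begin{equation}\label{agmon}
\mathcal E-\frac12\int\Bigl(\frac{q'}\rho\Bigr)'\Psi\,dR=\iint q\psi\,\omega R\,dR\,d\vt.
\end{equation}
The distribution $-\frac12(q'/\rho)'$ vanishes for $R<2\ep$ and has a positive atom at $R=2\ep$. For $2\ep<R<5/8$ it equals
$$k\Bigl(\frac\alpha{1-R}-2k-1\Bigr)\frac q{\rho R^2}\ge\frac{(\alpha-1)^2-36}8\,\frac q{\rho R^2}\ge-\frac{35}8\,\frac q{\rho R^2}.$$
For $R\ge5/8$ it is bounded and supported in $R\le3/4$. By \eqref{poincare}, the left side of \eqref{agmon} is thus at least $(1-\frac{35}{48})\mathcal E-CE$. The right side is at most
$$C\mathcal E^{1/2}\Bigl(\int q\rho R^2\omega^2dx\Bigr)^{1/2}\lesssim\mathcal E^{1/2}Y_1^{1/2},$$
because $|\omega|\le\rho R|\xi|$ and $g_1\simeq\rho R_\ep^{2-k}$ on $B_{3/4}$. We conclude that
\begin{equation}\label{hardy}
\int_{B_{5/8}}\rho R_\ep^{-2k}\bigl(|u|^2+R_\ep^2\omega^2\bigr)dx\lesssim Y_1+E.
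\end{equation}

Now let $B$ be a ball with center $x_0\in\mathcal I$ and radius $\lambda=R_\ep(x_0)/8$. On the doubled ball $2B\subset B_{5/8}$ we have $R_\ep\simeq\lambda$ and $|\dv u|\lesssim|u|/\lambda$. Interior div--curl estimates give
\begin{align*}
\norm{\nabla u}{L^2(B)}&\lesssim\norm{\omega}{L^2(2B)}+\lambda^{-1}\norm{u}{L^2(2B)},\\
\norm{u}{L^\infty(B)}&\lesssim\lambda^{1/2}\norm{\omega}{L^6(2B)}+\lambda^{-3/2}\norm{u}{L^2(2B)}.
\end{align*}
Summing the first estimate over a cover of bounded overlap and using \eqref{hardy}, we get $\mathcal M^2\lesssim Y_1+E$. The other inequality in \eqref{ell1} is the Sobolev inequality for $R_\ep^{-3\alpha/4}u$, since $\rho R_\ep^{2-2k}\simeq R_\ep^{-(3\alpha+1)/2}$.

For \eqref{ell2}, the Sobolev inequality on $2B$ and \eqref{hardy} give
\begin{gather*}
\norm{\omega}{L^6(2B)}\lesssim\lambda^{1-\alpha}\norm{\xi}{L^6(2B)}\lesssim\lambda^{k-1}(D_1+Y_1)^{1/2},\\
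\norm{u}{L^2(2B)}\lesssim\lambda^{k+\alpha/2}(Y_1+E)^{1/2}.
\end{gather*}
The resulting powers of $\lambda$ in the bound for $\norm{u}{L^\infty(B)}$ are $(\alpha+3)/4$ and $(3\alpha-1)/4$. Both are at least $5/4$.
\end{proof}

For $g=g_1$ we have $g^2\rho^{-2}R_\ep^{-4}\simeq R_\ep^{-2k}\lesssim\rho R_\ep^{2-2k}$ on $\mathcal I$, so $\mathcal N\lesssim\mathcal M^2$. Thus \eqref{Ygen} and \eqref{ell1} yield
\begin{equation}\label{Y1}
Y_1'+D_1\le C(1+A^2+M)Y_1+C(A^2+E).
\end{equation}
We now prove Theorem \ref{thm:local}.

\medskip
{\par\noindent\bf Step 1:} passing to the limit. Let $V,H,\mathcal V$ be the spaces for $\rho_*$. The fields $\tilde u^\ep=(\rho_\ep/\rho_*)u^\ep$ belong to $V$, satisfy $\norm{\tilde u^\ep}{\rho_*}^2\le E$, and equal $u^\ep$ for $R\ge2\ep$. Each $\varphi\in\mathcal V$ is a test function for $u^\ep$ once $\ep$ is small. By \eqref{tri} and \eqref{energy}, the functions $t\mapsto(\tilde u^\ep(t),\varphi)_{\rho_*}$ are equicontinuous.

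Since $\mathcal V$ is dense in $H$, there is a sequence $\ep_j\to0$ along which $\tilde u^{\ep_j}$ converges weakly in $H$, locally uniformly in time, to a symmetric field $u$. Write $u^j=u^{\ep_j}$. By Proposition \ref{prop:bounded},
\begin{equation}\label{conv}
u^j(t)\to u(t)\ \text{ in }C^\infty_{loc}(\Omega\setminus\{0\})\ \text{ for every }t,
\end{equation}
with bounds that are locally uniform in $t$. Also $u^j\rightharpoonup u$ in $L^2_tH^1$.

By \eqref{tri}, the contribution of a thin layer along $\partial\Omega$ to $\int_0^tb(u^j,u^j,\varphi)\,ds$ is small, uniformly in $j$. We may therefore pass to the limit in the weak formulation. Fatou's lemma gives the energy inequality. So $u$ is a global Leray--Hopf solution, with the stated smoothness away from the origin.

\medskip
{\par\noindent\bf Step 2:} a uniform time of regularity. By \eqref{ell2}, $M^2\lesssim D_1+Y_1+E$. Hence \eqref{Y1} implies
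$$(1+Y_1)'\le C_EA^2(1+Y_1)+C_E(1+Y_1)^2.$$
Recall that $\int_0^\infty A^2\,dt\le E/2$. It follows that if $Y_1(t_0)\le K$, then $Y_1$ stays bounded on $[t_0,t_0+\tau_K]$, where the bound and $\tau_K>0$ depend only on $K$, $E$ and $\alpha$. Define
$$T^*=\sup\Bigl\{T\ge 0:\ \limsup_{j\to\infty}\sup_{[0,T]}Y_1^j<\infty\Bigr\}.$$
Since $Y_1^j(0)$ does not depend on $j$, we have $T^*>0$.

\medskip
{\par\noindent\bf Step 3:} regularity and uniqueness before $T^*$. Let $T<T^*$. By \eqref{outer} and \eqref{ell1}, $\rho_{\ep_j}^{3/4}u^j$ is bounded in $L^4(0,T;L^6)$. Thus $u$ is strong on $[0,T]$, and Lemma \ref{lm:unique} gives assertion 2. The bounds on $\dt u$ and on $\norm{u}{H^1}$ follow from \eqref{Z} and \eqref{energy}.

It remains to bound $\nabla u$ near the origin. Let $R_0=|x_0|>0$ be small, and put
$$\lambda=\tfrac14R_0^{\alpha/2}\le\tfrac14R_0,\qquad U(y,t)=\lambda^{-1}u(x_0+\lambda y,t),\qquad\varrho(y)=\lambda^2\rho_*(x_0+\lambda y).$$
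Then $U$ solves \eqref{eq:ans} in $B_1$ with density $\varrho$, and $U(0)=0$. The derivatives of $\varrho^{\pm1}$ are bounded independently of $x_0$. The bound \eqref{ell1} passes to the limit and gives, for $t\le T$,
$$\norm{\nabla u}{L^2(R_0/2<R<2R_0)}+\norm{u}{L^6(R_0/2<R<2R_0)}\le C_TR_0^{(3\alpha+1)/4}.$$
Therefore $\norm{U(t)}{H^1(B_1)}\le C_T\lambda^{-3/2}R_0^{(3\alpha+1)/4}\le C_T'$. Lemma \ref{lm:interior} now bounds $\nabla u(x_0,t)=\nabla U(0,t)$ independently of $x_0$. This proves assertion 1.

\medskip
{\par\noindent\bf Step 4:} the blow-up criterion. Let $T^*<\infty$, and suppose that the integral in assertion 3 is finite for some $s$. Symmetry gives $u(0,t)=0$ for $t<T^*$. Since $u$ is bounded away from the origin in $\mathcal I$, we get
$$\Lambda:=\int_0^{T^*}\norm{u/R}{L^\infty(\mathcal I)}\,dt<\infty.$$
Let $t_j$ be the largest time in $[0,T^*]$ with $\int_0^{t_j}M^j\,dt\le\Lambda+1$. By \eqref{Y1}, there is $K$ independent of $j$ such that
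$$\sup_{[0,t_j]}Y_1^j+\int_0^{t_j}D_1^j\,dt\le K.$$
For $2\ep_j\le\delta<1/2$, \eqref{ell2} gives
$$M^j\le C\delta^{1/4}(D_1^j+Y_1^j+E)^{1/2}+\norm{u/R}{L^\infty(\mathcal I)}+\delta^{-1}\norm{u^j-u}{L^\infty(\mathcal I\setminus B_\delta)}.$$
Choose $\delta$ small and then $j$ large. By \eqref{conv}, we obtain $\int_0^{t_j}M^j\,dt\le\Lambda+1/2$. Hence $t_j=T^*$ for large $j$. By Step 2, $Y_1^j$ then stays bounded up to time $T^*+\tau_K$, contrary to the definition of $T^*$. This completes the proof of Theorem \ref{thm:local}. \qed

\section{A Riccati inequality for the axial circulation}\label{sec:riccati}

Let $u=u^\ep$ again. Fix $L\le1/4$ and $2\ep\le\delta\le L/4$, and set
$$F(R)=(1-R/L)_+^3,\qquad f=\chi(R/\delta)F,\qquad\phi=-f(R)\cos\vt.$$
On the support of $\phi$ we have $\rho=\rho_*$, and $m=R^2\rho$ satisfies
\begin{equation}\label{sign}
0\le-\frac{m'}m=\frac1R\Bigl(\frac\alpha{1-R}-2\Bigr)\lesssim\frac1R.
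\end{equation}
Write $\langle G\rangle=\int_0^\pi G\sin\vt\,d\vt$, and define
\begin{gather*}
\mathcal S(R)=\frac{u_R(R,0)^2+u_R(R,\pi)^2}2+\int_0^\pi\frac{u_\vt^2}{\sin\vt}\,d\vt,\qquad\mathcal C(R)=\int_0^\pi u_Ru_\vt\cos\vt\,d\vt,\\
K_\delta=\frac1\delta\int_\delta^{2\delta}\bigl(\mathcal S+\langle u_R^2\rangle\bigr)dR.
\end{gather*}
The quantity $K_\delta$ will bound the flux of circulation into $B_\delta$. We study
$$J=\frac1{2\pi}\int\phi\rho\xi\,dx=\iint\phi\,\omega R\,dR\,d\vt.$$
By \eqref{polar} and the zero flux condition $\langle u_R\rangle=0$,
\begin{equation}\label{J}
J=-\int f\,\bigl(u_R(R,0)+u_R(R,\pi)\bigr)dR+\iint Rf'u_\vt\cos\vt\,dR\,d\vt.
\end{equation}
The first term is the weighted inward velocity along the two half-axes.

\begin{lm}\label{lm:riccati}
There are constants $c_1,C_1>0$, depending only on $\alpha$, such that
\begin{equation}\label{riccati}
J'\ge\frac{c_1}{L^2}J^2-C_1\Bigl(K_\delta+L^{\alpha-3}E+L^{1/2}(D_0+Y_0+A^2)^{1/2}\Bigr).
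\end{equation}
\end{lm}
\begin{proof}
By \eqref{eq:xi}, $J'=Q+\mathcal D$. Here $2\pi\mathcal D$ is the integral of $\phi$ times the right side of \eqref{eq:xi}, and
$$Q=\iint\omega\,(u\cdot\nabla\phi)R\,dR\,d\vt=\iint R\omega\Bigl(\frac fRu_\vt\sin\vt-f'u_R\cos\vt\Bigr)dR\,d\vt.$$

{\par\noindent\bf Step 1:} an identity for $Q$. Insert the first identity in \eqref{polar}, integrate by parts in $\vt$, and use the second identity. This gives
\begin{equation}\label{idA}
\int_0^\pi R\omega\,u_\vt\sin\vt\,d\vt=\langle u_\vt^2\rangle-\frac{Rm'}m\langle u_R^2\rangle+\frac R2\,\partial_R\langle u_\vt^2-u_R^2\rangle.
\end{equation}
Similarly,
\begin{align*}
-\int_0^\pi u_R\,\partial_\vt u_R\cos\vt\,d\vt&=\frac{u_R(R,0)^2+u_R(R,\pi)^2}2-\frac12\langle u_R^2\rangle,\\
\int_0^\pi u_R\,\partial_R(Ru_\vt)\cos\vt\,d\vt&=\frac{(mR\,\mathcal C)'}m+\frac12\int_0^\pi\frac{\cos\vt}{\sin^2\vt}\,\partial_\vt(u_\vt\sin\vt)^2\,d\vt.
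\end{align*}
Since $u_\vt$ vanishes on the axis, the last term equals
$$\frac12\int_0^\pi\frac{1+\cos^2\vt}{\sin\vt}\,u_\vt^2\,d\vt=\int_0^\pi\frac{u_\vt^2}{\sin\vt}\,d\vt-\frac12\langle u_\vt^2\rangle.$$
Adding these formulas, we get
\begin{equation}\label{idB}
\int_0^\pi R\omega\,u_R\cos\vt\,d\vt=\frac{(mR\,\mathcal C)'}m+\mathcal S-\frac12\langle u_R^2+u_\vt^2\rangle.
\end{equation}
Substitute \eqref{idA} and \eqref{idB} in $Q$ and integrate by parts in $R$. The result is
\begin{equation}\label{Q}
Q=\int\Bigl\{f\Bigl(\frac{\langle u_\vt^2\rangle}R-\frac{m'}m\langle u_R^2\rangle\Bigr)-f'\mathcal S+f'\langle u_R^2\rangle+R\Bigl(f''-\frac{m'}mf'\Bigr)\mathcal C\Bigr\}dR.
\end{equation}

\medskip
{\par\noindent\bf Step 2:} a lower bound for $Q$. By \eqref{sign}, the first term in \eqref{Q} is nonnegative. This is the decisive use of $\alpha\ge2$. By the Cauchy--Schwarz inequality, $|\mathcal C|\le\mathcal S^{1/2}\langle u_R^2\rangle^{1/2}$. The interval $[\delta,2\delta]$ therefore contributes at least $-CK_\delta$ to $Q$.

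On $[2\delta,L]$ we have $f=F$ and $F'\le0$, and
$$|F'|\lesssim L^{-1},\qquad R\Bigl|F''-\frac{m'}mF'\Bigr|\lesssim L^{-1/2}|F'|^{1/2}.$$
So on this interval the integrand in \eqref{Q} is at least $\frac12|F'|\mathcal S-CL^{-1}\langle u_R^2\rangle$. Since $m$ is decreasing, \eqref{energy} gives
$$\int_{2\delta}^L\langle u_R^2\rangle\,dR\le\frac E{2\pi m(L)}\lesssim L^{\alpha-2}E.$$
Hence
$$Q\ge\frac12\int_{2\delta}^L|F'|\mathcal S\,dR-C(K_\delta+L^{\alpha-3}E).$$
On the other hand, \eqref{J} and the bound $F+R|F'|\lesssim L^{1/2}|F'|^{1/2}$ give
$$J^2\lesssim\Bigl(\int(f+R|f'|)\,\mathcal S^{1/2}\,dR\Bigr)^2\lesssim L^2\int_{2\delta}^L|F'|\mathcal S\,dR+\delta^2K_\delta.$$
Therefore $Q\ge c_1L^{-2}J^2-C(K_\delta+L^{\alpha-3}E)$.

\medskip
{\par\noindent\bf Step 3:} the viscous term. Integration by parts gives
\begin{align*}
2\pi\mathcal D={}&-\int\nabla\phi\cdot(\nabla\xi+\kappa\xi e_R)\,dx-4\pi\int_{\{r=0\}}\phi\xi\,dz\\
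&-\int\Bigl(\frac{2\partial_r\phi}r+\kappa^2\phi\Bigr)\xi\,dx-\int\partial_R\Bigl(\frac{\kappa^2\phi}\rho\Bigr)\frac{u_\vt}r\,dx.
\end{align*}
All integrals are over $\delta\le R\le L$. Since $\phi=-zf(R)/R$, we have, uniformly in $\delta$,
$$|\phi|\le1,\quad|\nabla\phi|\lesssim R^{-1},\quad\frac{|\partial_r\phi|}r\lesssim R^{-2},\quad\Bigl|\partial_R\Bigl(\frac{\kappa^2\phi}\rho\Bigr)\Bigr|\lesssim R^{\alpha-3}\le R^{-1}.$$
Now $\norm{R^{-1}}{L^2(B_L)}\simeq L^{1/2}$, and $R^{-2}\lesssim\rho$ on the support of $\phi$. The Cauchy--Schwarz inequality and \eqref{utheta} therefore give $|\mathcal D|\lesssim L^{1/2}(D_0+Y_0+A^2)^{1/2}$. The integral along the axis is controlled by the axis term in $D_0$.
\end{proof}

We deduce a criterion on the data. Let $J_{in}$ be the right side of \eqref{J} with $u=u_{in}$ and $f=F$. Then $J(0)=J_{in}$ as soon as $u_{in}$ vanishes on $B_{2\delta}$.

\begin{prop}\label{prop:criterion}
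There is $c_2=c_2(\alpha)>0$ with the following property. Let $u_{in}$ be admissible, with $E\le1$ and $J_{in}>0$. Suppose that
\begin{equation}\label{criterion}
T_0:=\frac{2L^2}{c_1J_{in}}\le1,\qquad T_0L^{\alpha-3}E+(LT_0)^{1/2}(Y_{in}+E)^{1/2}\le c_2J_{in}.
\end{equation}
Then, for all sufficiently small $\delta$ and all $\ep\le\delta/2$, the solution $u^\ep$ satisfies
\begin{equation}\label{flux}
\int_0^{T_0}K_\delta\,dt\ge c_2J_{in}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{energy} and \eqref{Y0},
$$\int_0^{T_0}(D_0+Y_0+A^2)^{1/2}\,dt\lesssim T_0^{1/2}(Y_{in}+E)^{1/2}.$$
Suppose that \eqref{flux} fails. If $c_2$ is small enough, integrating \eqref{riccati} and using \eqref{criterion} gives
$$J(t)\ge\frac{J_{in}}2+\frac{c_1}{L^2}\int_0^tJ^2\,ds,\qquad0\le t\le T_0.$$
It follows that $J(t)\ge\frac12J_{in}(1-t/T_0)^{-1}$ for $t<T_0$. This is impossible, because $u^\ep$ is smooth in $x$ with locally bounded derivatives, so that $J$ is bounded on $[0,T_0]$.
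\end{proof}

\section{Blow-up from small data}\label{sec:data}

{\par\noindent\bf Step 1:} the initial data. Fix $\Phi\in C_c^\infty((-1,1))$ with $\Phi(0)=1$. Fix also a nonzero smooth odd function $\Theta$, supported in $\{1/4\le|s|\le1/2\}$, with $\Theta\ge0$ for $s>0$. For parameters $\nu,\tau,L\in(0,1/4]$, put
$$a=\nu L^{\alpha/2}\le\nu L,\qquad U=L/\tau,$$
and define
$$\psi=-U\rho_*(L)\,r^2\,\Phi(r^2/a^2)\,\Theta(z/L),\qquad u_{in}=\frac{\partial_r\psi\,e_z-\partial_z\psi\,e_r}{\rho_*r}.$$
This field is admissible. Its support has volume $\lesssim a^2L$, and $\rho_*\simeq L^{-\alpha}$ there. On the axis,
$$u_{in}=-2U\,\Theta(z/L)\,\frac{\rho_*(L)}{\rho_*(|z|)}\,e_z,$$
which points toward the center. Direct differentiation gives
\begin{gather*}
|\nabla^ju_{in}|\lesssim Ua^{-j}\ \ (j\le2),\qquad|u_{in,r}|+|u_{in,\vt}|\lesssim Ur/L,\\
|\omega_{in}|/r\lesssim Ua^{-2},\qquad|u_{in}\cdot\nabla u_{in}|\lesssim U^2/L.
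\end{gather*}
Consequently,
\begin{equation}\label{sizes}
\begin{gathered}
E\lesssim\nu^2\tau^{-2}L^3,\qquad Y_{in}+\norm{\rho_*^{-1/2}\Delta u_{in}}{L^2}^2\lesssim\nu^{-2}\tau^{-2}L^3,\\
\norm{\nabla u_{in}}{L^2}^2\lesssim\tau^{-2}L^3,\qquad\norm{\rho_*^{1/2}u_{in}\cdot\nabla u_{in}}{L^2}^2\lesssim\nu^2\tau^{-4}L^3.
\end{gathered}
\end{equation}

The first term of $J_{in}$ in \eqref{J} is positive and comparable to $UL$. The second is $O(UL\,(a/L)^2)$, because $u_{in}$ is supported where $\sin\vt\lesssim a/L$. So, for small $\nu$,
$$J_{in}\simeq L^2/\tau,\qquad T_0\simeq\tau.$$
By \eqref{sizes} and $\alpha\ge2$,
$$T_0L^{\alpha-3}E+(LT_0)^{1/2}(Y_{in}+E)^{1/2}\lesssim\bigl(\nu^2+\nu^{-1}\tau^{1/2}\bigr)J_{in}.$$
Choose $\nu$ small and then $\tau$ small, so that \eqref{criterion} holds and $T_0\le\mu$, for every $L\le1/4$. Finally choose $L$ so small that \eqref{small} holds. This is possible by \eqref{sizes} and $\norm{u_{in}}{L^\infty}\lesssim L/\tau$, and it gives $E\le1$. Proposition \ref{prop:criterion} now applies.

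\medskip
{\par\noindent\bf Step 2:} loss of H\"older continuity. Let $v$ be a symmetric field with $N=[v]_{C^\beta(B_{2\delta})}<\infty$. By symmetry, $v$ vanishes at the origin and $v_r$ vanishes on the axis. Hence, in $B_{2\delta}$,
$$|v|\le NR^\beta,\qquad|v_\vt|\le|v_r|+|v_z|\sin\vt\le2NR^\beta\sin^\beta\vt.$$
Since $\sin^{2\beta-1}\vt$ is integrable, the quantity $K_\delta$ computed for $v$ satisfies
\begin{equation}\label{Kholder}
K_\delta\le C_\beta\,\delta^{2\beta}\,[v]^2_{C^\beta(B_{2\delta})}.
\end{equation}
Taking $\delta=2\ep$ in \eqref{flux} and \eqref{Kholder} gives \eqref{inflation}. This completes the proof of Theorem \ref{thm:soft}.

Next fix a small $\delta$ and let $\ep=\ep_j\to0$. By \eqref{utheta}, $K_\delta$ is continuous with respect to the $C^1$ norm on $\{\delta\le R\le2\delta\}$. By \eqref{conv} and dominated convergence, \eqref{flux} therefore holds for the solution $u$ of Theorem \ref{thm:local}. For $2\delta\le s$, \eqref{Kholder} then gives
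$$\int_0^{T_0}[u(t)]^2_{C^\beta(B_s)}\,dt\ge\frac{c_2J_{in}}{C_\beta}\,\delta^{-2\beta}.$$
Letting $\delta\to0$ proves \eqref{holder}. If $T^*>T_0$, assertion 1 of Theorem \ref{thm:local} would make this integral finite. Hence $0<T^*\le T_0\le\mu$, and Theorem \ref{thm:blowup} is proved. \qed

\end{document}
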